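# Fractional charges as boundary values: a short proof of Bouafia's product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouafia proved that an α-fractional charge and a β-fractional charge have a wedge product when α + β > 1. This extends the Young and Züst integrals to every dimension and codimension. We give a short, self-contained proof. The α-fractional charges are exactly the boundary values of smooth forms Ω on the upper half-space with $|\Omega|+|d\Omega|=O(t^{\alpha-1})$, and their product is the boundary value of the ordinary pointwise product. The same description answers a question of Bouafia on Hölder forms and shortens the proofs of his compactness and pushforward theorems.

## 1. Introduction

### 1.1 The theorem

All currents have compact support, and $B_R\subset\mathbb R^d$ is the closed ball of radius $R$ about $0$. Covectors carry the comass norm and multivectors the mass norm. Unless stated otherwise, $C$ depends only on $d$.

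An $m$-current $T$ is *normal* if $\mathbf N(T)=\mathbf M(T)+\mathbf M(\partial T)$ is finite, where $\mathbf M$ is mass and $\partial T=0$ if $m=0$. Put
$$\mathbf F(T)=\sup\{T(\varphi):\varphi\text{ smooth},\ |\varphi|\le1,\ |d\varphi|\le 1\},\qquad \Theta_\alpha(T)=\mathbf N(T)^{1-\alpha}\,\mathbf F(T)^\alpha .$$
Then $0<\mathbf F(T)\le \mathbf N(T)$ for $T\neq0$. For a linear functional $\omega$ on normal $m$-currents and $0\le\alpha\le1$, let
$$\|\omega\|_{\alpha,R}=\sup\{|\omega(T)|/\Theta_\alpha(T): T\ne0,\ \operatorname{spt}T\subset B_R\}.$$

For $0<\alpha\le 1$, the space $\mathbf{CH}^{m,\alpha}$ of *α-fractional $m$-charges* consists of the $\omega$ with $\|\omega\|_{\alpha,R}<\infty$ for all $R$. These seminorms define its topology. A sequence $\omega_n$ converges *weak\** to $\omega$ if it is bounded in $\mathbf{CH}^{m,\alpha}$ and $\|\omega_n-\omega\|_{0,R}\to0$ for all $R$.

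The exterior derivative is $d\omega(T)=\omega(\partial T)$. Since $\partial$ increases neither $\mathbf N$ nor $\mathbf F$, we have $\|d\omega\|_{\alpha,R}\le\|\omega\|_{\alpha,R}$. A smooth form $\varphi$ defines a fractional charge $T\mapsto T(\varphi)$, because multiplying it by a cutoff function gives
$$|T(\varphi)|\le C\,\mathbf F(T)\sup_{B_{R+1}}(|\varphi|+|d\varphi|)\qquad\text{if }\operatorname{spt}T\subset B_R. \tag{1}$$

**Theorem 1** (Bouafia [B1, Theorem 9.1]). *Let $0<\alpha,\beta\le1$ and $\sigma=\alpha+\beta-1>0$. There is a unique map*
$$\wedge:\mathbf{CH}^{m,\alpha}\times\mathbf{CH}^{m',\beta}\to\mathbf{CH}^{m+m',\sigma}$$
*with the following properties.*

- **(A)** *It extends the pointwise product of smooth forms.*
- **(B)** *If $\omega_n\to\omega$ and $\eta_n\to\eta$ weak\*, then $\omega_n\wedge\eta_n\to\omega\wedge\eta$ weak\*.*

*This map is bilinear and continuous.*

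### 1.2 Previous work

Young [Y] defined $\int f\,dg$ for Hölder functions, and Züst [Z] defined $\int g^0\,dg^1\wedge\dots\wedge dg^d$. Chandra and Singh [CS] developed a related theory for a different class of cochains, using a sewing lemma.

The product of fractional charges is constructed in [B2] and [B1], and surveyed in [B3, Theorem 4.16]. I know of no proof other than Bouafia's. In [B1] it has these steps:

1. The smoothness and norms of mollified charges are established (5.3, 6.2, 6.3, 6.6).
2. A Littlewood–Paley summation lemma is proved (6.8, 6.9).
3. A weak\* compactness theorem for charges is derived from the Federer–Fleming compactness theorem (5.2, 6.5).
4. The product is expanded into two paraproducts, whose terms are each estimated in two norms.
5. The endpoint $\alpha=\beta=1$ is treated separately.

### 1.3 What is new

We replace that construction by the formula
$$\omega\wedge\eta=\operatorname{tr}(E\omega\wedge E\eta).$$
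Here $E$ extends a charge to a smooth form on the half-space, and $\operatorname{tr}$ takes boundary values. The Young condition is just the integrability of $t^{\alpha-1}t^{\beta-1}$ at $t=0$.

Section 2 is the whole proof, starting from the definitions above. It needs no paraproducts, no summation lemma, no compactness theorem for currents or charges, and no separate endpoint case. It also gives the explicit bound
$$\|\omega\wedge\eta\|_{\sigma,R}\le \frac{C}{\alpha+\beta-1}\,\|\omega\|_{\alpha,R+2}\,\|\eta\|_{\beta,R+2}. \tag{2}$$
Section 3 contains further applications and is not needed for Theorem 1.

Several ideas come from elsewhere. Brezis and Nguyen [BN] estimate Jacobians by extending functions to one more dimension and applying Stokes' theorem. This method is developed in [LS], and [HMS] uses it for Züst's integral on manifolds. Averaging over translations goes back to de Rham's regularization [dR]. The choice of scale $t=\mathbf F(T)/\mathbf N(T)$ is taken from [B1]. The new step is to extend the charge itself, in any degree, by an operator that commutes with $d$.

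## 2. Proof of Theorem 1

### 2.1 Boundary values

Let $H=(0,\infty)\times\mathbb R^d$, with points $z=(t,x)$. In all estimates, $0<t\le1$. For a smooth form $\Omega$ on $H$, let $\Omega_t$ be its pullback under $x\mapsto(t,x)$, and put
$$[\Omega]_R(t)=\sup_{x\in B_R}\big(|\Omega(t,x)|+|d\Omega(t,x)|\big).$$
The Leibniz rule gives
$$[\Omega\wedge\Omega']_R\le C\,[\Omega]_R\,[\Omega']_R. \tag{3}$$

**Lemma 2.** *Let $0<\sigma\le1$ and suppose $[\Omega]_{R+1}(t)\le At^{\sigma-1}$ on $(0,1]$. For every normal $T$ supported in $B_R$, the limit $\operatorname{tr}\Omega(T)=\lim_{t\to0}T(\Omega_t)$ exists, and*
$$|\operatorname{tr}\Omega(T)-T(\Omega_t)|\le \mathbf N(T)\int_0^t[\Omega]_R(s)\,ds. \tag{4}$$
*Moreover, $\|\operatorname{tr}\Omega\|_{\sigma,R}\le CA/\sigma$.*

*Proof.* Let $\iota$ denote contraction with $\partial/\partial t$. Cartan's formula gives
$$\frac{d}{dt}T(\Omega_t)=T\big((\iota\, d\Omega)_t\big)+\partial T\big((\iota\Omega)_t\big). \tag{5}$$
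The right side is bounded in absolute value by $\mathbf N(T)[\Omega]_R(t)$, which is integrable. So the limit exists and (4) holds. By (4) and (1),
$$|\operatorname{tr}\Omega(T)|\le \frac A\sigma\,t^\sigma\,\mathbf N(T)+CA\,t^{\sigma-1}\,\mathbf F(T).$$
For $T\neq0$, take $t=\mathbf F(T)/\mathbf N(T)$. ∎

### 2.2 Extension

Fix a smooth $\rho\ge0$ supported in $B_1$ with $\int\rho=1$. Let $p_y$ be the linear map $(t,x)\mapsto x+ty$. For a smooth $m$-form $\varphi$ on $\mathbb R^d$, define
$$E\varphi=\int p_y^*\varphi\;\rho(y)\,dy .$$
This is a smooth form on all of $\mathbb R\times\mathbb R^d$, and
$$dE\varphi=E\,d\varphi,\qquad (E\varphi)_0=\varphi,\qquad \sup|E\varphi|\le C\sup|\varphi|.$$
Its slices $(E\varphi)_t$ are the usual mollifications of $\varphi$. It also has $dt$-components, and these make $E$ commute with the full derivative in $(t,x)$.

Let $z=(t,x)\in H$ and let $\xi$ be an $m$-vector of $\mathbb R^{1+d}$. Consider the current
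$$b_{z,\xi}(\varphi)=\langle E\varphi(z),\xi\rangle.$$
Substituting $w=x+ty$ shows that it is a smooth bump, with density
$$w\mapsto t^{-d}\,k_\xi\Big(\frac{w-x}{t}\Big),\qquad k_\xi(y)=\rho(y)\,(p_y)_*\xi. \tag{6}$$
A current with $C^1$ density $v$ has mass at most $\int|v|$ and boundary mass at most $C\int|Dv|$. Hence $b_{z,\xi}$ is supported in $x+B_t$, and for $|\xi|\le1$,
$$\mathbf M(b_{z,\xi})\le C,\qquad \mathbf N(b_{z,\xi})\le C/t,\qquad\text{so}\qquad\Theta_\alpha(b_{z,\xi})\le Ct^{\alpha-1}. \tag{7}$$

For a charge $\omega\in\mathbf{CH}^{m,\alpha}$, define the form $E\omega$ on $H$ by
$$\langle E\omega(z),\xi\rangle=\omega(b_{z,\xi}).$$
For smooth forms this agrees with the previous definition.

**Lemma 3.** *Let $\omega\in\mathbf{CH}^{m,\alpha}$.*

- **(a)** *$E\omega$ is smooth, $dE\omega=E\,d\omega$, and $[E\omega]_R(t)\le C\|\omega\|_{\alpha,R+1}\,t^{\alpha-1}$.*
- **(b)** *$(E\omega)_t\to\omega$ weak\* as $t\to0$. In particular, $\operatorname{tr}E\omega=\omega$.*
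- **(c)** *If $(\omega_n)$ is bounded in $\mathbf{CH}^{m,\alpha}$ and $\omega_n(T)\to0$ for every normal $T$, then $[E\omega_n]_R(t)\to0$ for each $R$ and $t$.*

*Proof.* (a) We have $|\omega(T)|\le\|\omega\|_{\alpha,R}\mathbf N(T)$ for $T$ supported in $B_R$. So $\omega$ is a bounded linear functional on the Banach space of $C^1$ densities supported in any fixed ball. By (6), $(z,\xi)\mapsto b_{z,\xi}$ is locally a smooth map into such a space. Thus $E\omega$ is smooth.

Let $S$ be a normal $m$-current supported in $H$. The current $S\circ E:\varphi\mapsto S(E\varphi)$ equals $\int b_{z,\vec S(z)}\,d\|S\|(z)$, an integral in that Banach space. Bounded functionals commute with integrals, so
$$S(E\omega)=\omega(S\circ E). \tag{8}$$
If $S$ has dimension $m+1$, then $(\partial S)\circ E=\partial(S\circ E)$, because $dE=Ed$ on smooth forms. Applying (8) to $\omega$ and to $d\omega$ gives
$$S(dE\omega)=\omega\big((\partial S)\circ E\big)=d\omega(S\circ E)=S(E\,d\omega).$$
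As $S$ is arbitrary, $dE\omega=E\,d\omega$. The bound now follows from (7), applied to $\omega$ and $d\omega$.

(b) For a normal $T$ supported in $B_R$, put $T_t(\varphi)=T((E\varphi)_t)$. This is an average of translates of $T$, supported in $B_{R+1}$. Together with (4) for $\Omega=E\varphi$, this gives
$$\mathbf N(T_t)\le \mathbf N(T),\qquad \mathbf F(T_t)\le\mathbf F(T),\qquad \mathbf F(T-T_t)\le Ct\,\mathbf N(T). \tag{9}$$
Taking for $S$ in (8) the copy of $T$ at height $t$, we get $T((E\omega)_t)=\omega(T_t)$. Therefore
$$\|(E\omega)_t\|_{\alpha,R}\le\|\omega\|_{\alpha,R+1},\qquad \|(E\omega)_t-\omega\|_{0,R}\le Ct^\alpha\|\omega\|_{\alpha,R+1}.$$

(c) For fixed $t$, the bumps $b_{(t,x),\xi}$ with $|x|\le R$ and $|\xi|\le1$ form an $\mathbf N$-compact set, being a continuous image of a compact set. On it the $\omega_n$ are uniformly Lipschitz and tend to $0$ pointwise, hence uniformly. The same applies to $d\omega_n$. ∎

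### 2.3 The product

Define $\omega\wedge\eta=\operatorname{tr}(E\omega\wedge E\eta)$. By (3) and Lemma 3(a),
$$[E\omega\wedge E\eta]_{R+1}(t)\le C\|\omega\|_{\alpha,R+2}\|\eta\|_{\beta,R+2}\;t^{\sigma-1}.$$
By Lemma 2, the product is a well-defined $\sigma$-fractional charge and satisfies (2). It is bilinear, so (2) makes it continuous.

*Property (A).* If $\omega$ and $\eta$ are smooth, then $E\omega\wedge E\eta$ is smooth up to $t=0$. Its slice there is the pointwise product.

*Property (B).* The products $\omega_n\wedge\eta_n$ are bounded by (2). Put
$$\Omega^n=E\omega_n\wedge E\eta_n-E\omega\wedge E\eta=E(\omega_n-\omega)\wedge E\eta_n+E\omega\wedge E(\eta_n-\eta).$$
By (3) and Lemma 3(a),(c), the functions $[\Omega^n]_R$ tend to $0$ pointwise and are bounded by a fixed multiple of $t^{\sigma-1}$. By (4) with $t=1$ and dominated convergence,
$$\|\omega_n\wedge\eta_n-\omega\wedge\eta\|_{0,R}\le[\Omega^n]_R(1)+\int_0^1[\Omega^n]_R(t)\,dt\longrightarrow0 .$$

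*Uniqueness.* By Lemma 3(b), any map satisfying (A) and (B) sends $(\omega,\eta)$ to the limit of the pointwise products $(E\omega)_{1/n}\wedge(E\eta)_{1/n}$.

This proves Theorem 1. ∎

**Remarks.** The proof of (B) used only that the factors are bounded and converge on each normal current. It therefore also covers the equivalent definition (B′) of weak\* convergence in [B1].

Graded commutativity and the Leibniz rule are inherited from smooth forms, since $E$ and $\operatorname{tr}$ are linear and commute with $d$. If $\sum\alpha_i>k-1$, then (A), (B) and Lemma 3(b) show that every bracketing of $\omega_1\wedge\dots\wedge\omega_k$ equals $\operatorname{tr}(E\omega_1\wedge\dots\wedge E\omega_k)$.

## 3. Further applications of the extension

In this section $C$ may depend on the dimensions and the exponents.

### 3.1 Representation by Hölder forms

De Pauw, Moonens and Pfeffer [DMP] represent charges as $u+dv$ with continuous forms $u,v$. Bouafia asks in [B3, §4] whether $u$ and $v$ can be taken α-Hölder when the charge is α-fractional. The answer is yes for $\alpha<1$.

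**Proposition 4.** *If $0<\alpha<1$, every $\omega\in\mathbf{CH}^{m,\alpha}$ equals $u+dv$ for locally α-Hölder forms $u,v$, with $v=0$ if $m=0$.*

*Proof.* Integrate (5) over $(0,1]$ with $\Omega=E\omega$. This gives $\omega(T)=T(u)+\partial T(v)$, where
$$u=\Omega_1-\int_0^1(\iota\,d\Omega)_t\,dt,\qquad v=-\int_0^1(\iota\Omega)_t\,dt .$$
The integrands are locally $O(t^{\alpha-1})$. Their $x$-derivatives are locally $O(t^{\alpha-2})$, because differentiating (6) in $x$ gives $t^{-1}$ times a bump that again satisfies (7). So over a distance $h\le1$, the integrals vary by at most a locally uniform multiple of
$$\int_0^1\min(t^{\alpha-1},ht^{\alpha-2})\,dt\le Ch^\alpha.\qquad∎$$

The version on a cube follows by first pulling back the charge under the nearest-point projection onto the cube.

### 3.2 Compactness of fractional currents

A current $T$ is *α-fractional* if $T=\sum_kS^k$, where the $S^k$ are normal currents supported in a common compact set and $\sum_k\Theta_\alpha(S^k)<\infty$. The infimum of these sums is the norm $\mathbf F^\alpha(T)$. One has $\mathbf F^0=\mathbf N$, and $\mathbf F\le\mathbf F^\beta\le\mathbf F^\alpha$ for $\alpha\le\beta$. Write $\mathbf F^\alpha_m(K)$ for the α-fractional $m$-currents supported in $K$.

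We use the following standard facts [F, 4.1.14–4.1.15]. If $g,h$ are $\lambda$-Lipschitz, $\lambda\ge1$, and $S$ is a normal $m$-current, then
$$\begin{gathered}\mathbf N(g_\#S)\le\lambda^m\mathbf N(S),\qquad \mathbf F(g_\#S)\le\lambda^{m+1}\mathbf F(S),\\ \mathbf F(g_\#S-h_\#S)\le\|g-h\|_\infty\,\lambda^m\,\mathbf N(S).\end{gathered} \tag{10}$$
The map $g_\#$ extends by continuity to flat chains $T$, and $g_\#T$ depends only on the restriction of $g$ to $\operatorname{spt}T$.

**Lemma 5.** *Let $0<\alpha<1$.*

- **(a)** *If $T\in\mathbf F^\alpha_m(B_R)$, then $|T(\varphi)|\le\mathbf F^\alpha(T)\|\varphi\|_{\alpha,R}$ for all smooth $\varphi$.*
- **(b)** *If a current $T$ satisfies $|T(\varphi)|\le c\|\varphi\|_{\alpha,R}$ for all smooth $\varphi$, then $T$ is α-fractional and $\mathbf F^\alpha(T)\le Cc$.*

*Proof.* (a) Push a decomposition of $T$ forward by the nearest-point projection onto $B_R$. This fixes $T$, and by (10) it does not increase $\Theta_\alpha$. Apply the definition of $\|\varphi\|_{\alpha,R}$ term by term.

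(b) We adapt de Leeuw's argument for Hölder functions [dL]. Let $X=(0,1]\times B_{R+1}$. Since $\alpha<1$, the function $J\varphi=t^{1-\alpha}(E\varphi,E\,d\varphi)$ belongs to $C_0(X)$. Lemma 2 gives $|T(\varphi)|\le Cc\|J\varphi\|_\infty$. By the Hahn–Banach and Riesz theorems, there are multivector-valued measures $\mu,\nu$ on $X$, of total variation at most $Cc$, such that
$$T(\varphi)=\int_X t^{1-\alpha}\langle E\varphi,d\mu\rangle+\int_X t^{1-\alpha}\langle E\,d\varphi,d\nu\rangle .$$
Cut $X$ into the layers $X_j=\{2^{-j-1}<t\le2^{-j}\}$. Then $T=\sum_j(U^j+\partial V^j)$, where $U^j(\varphi)=\int_{X_j}t^{1-\alpha}\langle E\varphi,d\mu\rangle$ and $V^j$ is defined likewise from $\nu$. These currents are supported in $B_{R+2}$. By (7),
$$\mathbf M(U^j)\le C2^{-j(1-\alpha)}|\mu|(X_j),\qquad \mathbf N(U^j)\le C2^{j\alpha}|\mu|(X_j).$$
So $\Theta_\alpha(U^j)\le C|\mu|(X_j)$. Likewise $\Theta_\alpha(\partial V^j)\le\Theta_\alpha(V^j)\le C|\nu|(X_j)$. Sum over $j$. ∎

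The next theorem is proved in [B1] by constructing a predual and a fractional deformation theorem.

**Theorem 6** ([B1, Theorem 7.1]). *Let $K$ be compact and $0\le\alpha<\beta\le1$. Then $\{T\in\mathbf F^\alpha_m(K):\mathbf F^\alpha(T)\le c\}$ is $\mathbf F^\beta$-compact.*

*Proof.* Let $(T^n)$ be a sequence in this set. It is bounded in $\mathbf F$. By (1) and the Banach–Alaoglu theorem, a subsequence converges weakly to a current $T$ supported in $K$. The limit is α-fractional. For $\alpha>0$ this follows from Lemma 5, and for $\alpha=0$ lower semicontinuity of mass gives $\mathbf N(T)\le c$.

For fixed $t$, the densities of the mollifications $T^n_t$ converge in $C^1$, so $\mathbf N(T^n_t-T_t)\to0$. For normal $S$, (9) gives
$$\Theta_\beta(S-S_t)\le(2\mathbf N(S))^{1-\beta}(Ct\,\mathbf N(S))^{\beta-\alpha}(2\mathbf F(S))^\alpha\le Ct^{\beta-\alpha}\Theta_\alpha(S).$$
Summing over a decomposition of $T^n-T$, we obtain
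$$\mathbf F^\beta(T^n-T)\le\mathbf N(T^n_t-T_t)+Ct^{\beta-\alpha}\big(c+\mathbf F^\alpha(T)\big).$$
Letting $n\to\infty$ and then $t\to0$ shows that $T^n\to T$ in $\mathbf F^\beta$.

It remains to check that $\mathbf F^\alpha(T)\le c$ when $\alpha>0$. By (9), $\mathbf F^\alpha(T_t)=\lim_n\mathbf F^\alpha(T^n_t)\le c$. Also $\Theta_\alpha(S-S_t)\le\min\{2\Theta_\alpha(S),Ct^\alpha\mathbf N(S)\}$ for normal $S$. Dominated convergence over a decomposition of $T$ then gives $\mathbf F^\alpha(T-T_t)\to0$. ∎

### 3.3 Hölder pushforwards

**Theorem 7** ([B1, Theorem 8.1], for $\alpha>0$). *Let $K\subset\mathbb R^d$ be compact, $0<\alpha<\beta<1$, and $m+\alpha=\gamma(m+\beta)$. There is a unique way to assign to each γ-Hölder map $f:K\to\mathbb R^{d'}$ a linear map $f_\#:\mathbf F^\alpha_m(K)\to\mathbf F^\beta_m(\mathbb R^{d'})$ such that:*

- **(i)** *$f_\#$ is the usual pushforward if $f$ is Lipschitz.*
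- **(ii)** *If $f$ has Hölder constant $L$, then $\mathbf F^\beta(f_\#T)\le C\ell(L)\mathbf F^\alpha(T)$. Here $\ell(L)=\max(L^{m-1+\beta},L^{m+\beta})$ for $m\ge1$, and $\ell(L)=\max(1,L^\beta)$ for $m=0$.*
- **(iii)** *If $f^n\to f$ pointwise with bounded Hölder constants, then $f^n_\#T\to f_\#T$ in $\mathbf F$.*

*Proof.* Extend $f$ componentwise to $\mathbb R^d$ with Hölder constant at most $\sqrt{d'}L$, and put $f_t(x)=\int f(x+ty)\rho(y)\,dy$. Then $|f_t-f|\le CLt^\gamma$ and $|D_{t,x}f_t(x)|\le CLt^{\gamma-1}$.

*Step 1: the bound (ii) for smooth maps on $\mathbb R^d$.* A dilation by $L$ multiplies $\Theta_\beta$ by at most $\ell(L)$. So let $g$ be smooth with Hölder constant at most $1$, and choose $R$ with $K\subset B_R$.

The map $G(t,x)=(t^\gamma,g_t(x))$ between half-spaces satisfies $|DG|\le Ct^{\gamma-1}$. For large $R'$ and every smooth $m$-form $\varphi$ on $\mathbb R^{d'}$, Lemma 3(a) gives
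$$[G^*E\varphi]_{R+1}(t)\le Ct^{(\gamma-1)(m+1)}\,t^{\gamma(\beta-1)}\|\varphi\|_{\beta,R'}=Ct^{\alpha-1}\|\varphi\|_{\beta,R'}.$$
Since $\operatorname{tr}G^*E\varphi=g^*\varphi$, Lemma 2 gives $\|g^*\varphi\|_{\alpha,R}\le C\|\varphi\|_{\beta,R'}$. The two parts of Lemma 5 now yield $\mathbf F^\beta(g_\#T)\le C\mathbf F^\alpha(T)$.

*Step 2: a stability estimate.* Let $c\ge1$. Suppose that $g,h$ are $ct^{\gamma-1}$-Lipschitz and that $|g-h|\le ct^\gamma$ on $K$. We claim that
$$\mathbf F(g_\#T-h_\#T)\le C_c\,t^{\gamma(1-\beta)}\,\mathbf F^\alpha(T). \tag{11}$$
Replace $h$ by $g+q\circ(h-g)$, where $q$ is the projection onto the ball of radius $ct^\gamma$. The new map agrees with $h$ on $K$, is $3ct^{\gamma-1}$-Lipschitz, and is within $ct^\gamma$ of $g$ everywhere. For normal $S$, the two flat bounds in (10) give
$$\mathbf F(g_\#S-h_\#S)\le C_c\big(t^{\gamma+(\gamma-1)m}\mathbf N(S)\big)^{1-\alpha}\big(t^{(\gamma-1)(m+1)}\mathbf F(S)\big)^{\alpha}=C_c\,t^{\gamma(1-\beta)}\Theta_\alpha(S).$$
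Summing over a decomposition of $T$ proves (11).

*Step 3: the limit.* Apply (11) to $(f_s,f_t)$ with $t/2\le s\le t$, and sum a geometric series. The flat limit $f_\#T:=\lim_{t\to0}(f_t)_\#T$ exists, with error at most $C_Lt^{\gamma(1-\beta)}\mathbf F^\alpha(T)$.

By Theorem 6, $\mathbf F^\beta$-balls over a compact set are $\mathbf F$-closed, so Step 1 gives (ii). For (i), apply (11) to $f_t$ and a Lipschitz extension of $f$. In (iii) the convergence is uniform on $K$, so (11) applies to $(f^n_t,f_t)$ for fixed $t$ and large $n$. Hence $\limsup_n\mathbf F(f^n_\#T-f_\#T)=O(t^{\gamma(1-\beta)})$, and we let $t\to0$. Finally, (i) and (iii) force $f_\#T=\lim(f_t)_\#T$, which proves uniqueness. ∎

**Remark.** The statement in [B1] also allows $\alpha=0$, but that case must be excluded. Steps 2 and 3 still define $f_\#T$ as a flat chain, but it need not be β-fractional.

To see this, let $T$ be the boundary of a triangle, and let $f$ be the standard parametrization of the boundary of the von Koch snowflake $U$. Then $m=1$, $\alpha=0$, $\gamma=\log3/\log4$ and $1-\beta=2-\log4/\log3$. Polygonal approximation, with (i) and (iii), forces $f_\#T=\partial[\![U]\!]$. If this current were β-fractional, so would be the cone over it, which is $[\![U]\!]$. By [B1, Theorem 4.1], the indicator of $U$ would then lie in $W^{1-\beta,1}(\mathbb R^2)$. But Lombardini [L, Theorem 1.1] proved that the $s$-perimeter of $U$ is infinite at $s=2-\log4/\log3$.
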